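\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Main Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Integrable Killing Tensors in Constant Curvature]
{Solving the Integrability Conditions\\ for Killing Tensors\\ on Constant Sectional Curvature Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all integrable Killing tensors of valence two on manifolds of constant sectional curvature, for every dimension, signature and multiplicity of the eigenvalues. In Riemannian signature this solves Schöbel's two algebraic integrability conditions. We prove his conjecture that on a sphere every solution is a diagonal algebraic curvature tensor, in a sharp form: diagonalisability is equivalent to the first condition together with one trace of the second. We also find exactly those constant curvature spaces on which every integrable Killing tensor belongs to a Stäckel system.
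\end{abstract}

\maketitle

\section{Introduction}

Orthogonal separation of variables in the Hamilton-Jacobi equation is governed by \emph{integrable} Killing tensors, those which have a local basis of eigenvectors consisting of coordinate vector fields \cite{Eis34,Ben93}. In constant curvature they can be studied algebraically. Let $M$ be a standard model of dimension $n$ and curvature $\kappa$ in an $(n+1)$-dimensional inner product space $V$: the quadric $\langle x,x\rangle=1/\kappa$, or an affine hyperplane if $\kappa=0$. The formula $K_x(v,w)=R(x,v,x,w)$ identifies Killing tensors $K$ on $M$ with algebraic curvature tensors $R$ on $V$ \cite{MMS04}. For $x\in V$ define the $2$-forms $\omega^x_i=\frac12R_{aibc}x^a\theta^b\wedge\theta^c$, where the $\theta^a$ form the dual basis. The Main Theorem of Schöbel's paper \cite{Sch12} translates the Nijenhuis integrability conditions for $K$ into the equations
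\begin{subequations}\label{eq:AIC}
\begin{align}
\label{eq:AIC1}\bar g^{ij}\,\omega^x_i\wedge\omega^x_j&=0,\\
\label{eq:AIC2}\bar g^{ij}\bar g^{kl}R_{ajbk}x^ax^b\,\omega^x_i\wedge\omega^x_l&=0
\end{align}
\end{subequations}
for all $x\in V$. Here $\bar g$ is the inner product on $V^*$ if $\kappa\ne0$ and the degenerate form induced by the metric of $M$ if $\kappa=0$.

This theorem tests a given tensor, but does not say which tensors pass the test. Schöbel later solved \eqref{eq:AIC} for the sphere $S^3$, using the Hodge decomposition in dimension four. He conjectured that on every sphere each solution is \emph{diagonal} in some orthonormal basis, meaning that $R_{ijkl}=0$ unless $\{i,j\}=\{k,l\}$ \cite[Section~1.4]{Sch14}. In arbitrary dimension, the known classifications concern tensors with \emph{simple} eigenvalues and the Stäckel systems they generate. They are due to Kalnins and Miller in Riemannian signature \cite{Kal86}, and to Rajaratnam and McLenaghan \cite{RM14a} and Bolsinov, Konyaev and Matveev \cite{BKM} in general. For spheres, Schöbel and Veselov described the variety of Stäckel systems \cite{SV15}. These results do not cover an integrable Killing tensor with multiple eigenvalues, unless it is already known to lie in a Stäckel system. As we will see, it need not.

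Our main result is a complete list, with no assumption on the eigenvalues. It is recursive in the dimension and starts from $n=1$, where Killing tensors are constant multiples of the metric. We write Killing tensors contravariantly, so that a tensor on a factor of a product is also a tensor on the product. Linear functions are restrictions of linear forms on the ambient space, see section~\ref{sec:warped}.

\begin{maintheorem}
Let $M$ have dimension $n\ge2$, constant curvature $\kappa$ and arbitrary signature. A Killing tensor $K$ on $M$ is integrable if and only if some open subset of $M$ is a product $B\times F_1\times\dots\times F_r$, with $r\ge0$ and $0<\dim F_s<n$, on which
\begin{equation}\label{eq:main}
g=g_B+\sum_{s=1}^r\phi_s\,g_s,\qquad K=K_0+K_1+\dots+K_r.
\end{equation}
Here $K_s$, for $s\ge1$, is an arbitrary integrable Killing tensor on the constant curvature manifold $(F_s,g_s)$, and the remaining data are of one of two types.
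\begin{enumerate}
\item[(a)] $B$ has constant curvature $\kappa$ and any dimension, $\phi_s=\rho_s^2$ for pairwise $\bar g$-orthogonal linear functions $\rho_s$ on $B$, and $K_0$ is a constant multiple of $g^{-1}$.
\item[(b)] $B$ has coordinates $u_1,\dots,u_d$ with $d\ge2$, and with $\chi(t)=\prod_j(t-u_j)$ we have
\begin{equation}\label{eq:LC}
g_B=\sum_{j=1}^d\frac{\chi'(u_j)}{P(u_j)}\,du_j^2,\qquad\phi_s=\chi(e_s),
\end{equation}
where $P(t)=-4\kappa t^{d+1}+(\text{lower terms})$ is a polynomial and $e_1,\dots,e_r$ are distinct roots of $P$. The tensor $K_0$ is a constant linear combination of the tensors $\chi(t)(t-L)^{-1}$, $t\in\R\setminus\{e_1,\dots,e_r\}$, where $L$ is the endomorphism with eigenvalue $u_j$ on $\partial/\partial u_j$ and $e_s$ on $TF_s$.
\end{enumerate}
\end{maintheorem}

Type (b) is built from Benenti's tensors \cite{Ben92}. Together with type (a) for $\dim B\le1$ it is familiar from separation coordinates. The theorem shows that multiple eigenvalues add just one possibility, namely type (a) with $\dim B\ge2$. We can say exactly when this leads outside the Stäckel systems.

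\begin{maincorollary}\mbox{}
\begin{enumerate}
\item[(i)] Every integrable Killing tensor on $M$ belongs to a Stäckel system if and only if one of the following holds: $n\le3$; or $n=4$ and $\kappa\ne0$; or $M$ is a sphere, a Euclidean space, a hyperbolic space or a de~Sitter space, up to the sign of the metric.
\item[(ii)] A Killing tensor on $S^n$, $n\ge2$, is integrable if and only if in some orthonormal basis of $V$ it reads $\sum_{i<j}r_{ij}(x_ip_j-x_jp_i)^2$, where the $p_i$ are the momenta and $(r_{ij})$ is a limit of tuples of the form
\begin{equation}\label{eq:slopes}
r_{ij}=\frac{b_i-b_j}{a_i-a_j},\qquad a_i\ne a_j .
\end{equation}
The solutions of \eqref{eq:AIC} for $S^n$ form an irreducible real algebraic variety of dimension $\frac12n(n+1)+2n-1$.
\end{enumerate}
\end{maincorollary}

Part (ii) proves Schöbel's conjecture and answers, for spheres, the question in \cite{Sch12} about the dimension of the solution variety. The numbers \eqref{eq:slopes} are the slopes of the lines joining $n+1$ points in the plane, whose variety was studied by Martin \cite{Mar06}. In high signature there are too many integrable Killing tensors for any such description, see example~\ref{ex:large}.

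We also give a second, purely algebraic proof of the conjecture, which isolates the part of \eqref{eq:AIC} responsible for it. Let $\Omega$ be the curvature form of $R$, and $\Sigma$ that of the square of $R$ as an operator on $\Lambda^2V$.

\begin{theorem}\label{thm:diagonal}
For an algebraic curvature tensor $R$ on a positive definite space $V$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is diagonal in some orthonormal basis.
\item[(ii)] $R$ satisfies \eqref{eq:AIC1}, and the left hand side of \eqref{eq:AIC2} is harmonic in $x$.
\item[(iii)] $\Omega\wedge\Omega=0$ and $\Omega\wedge\Sigma=0$.
\end{enumerate}
\end{theorem}

The proof of the Main Theorem follows the method of Eisenhart \cite{Eis34}, and the set $I_0$ in it corresponds to the ``connecting coordinates'' of \cite{RM14a}. The block form of the Killing equation is known \cite{RM14b,CR19}. The additional ingredient is the curvature identity \eqref{eq:multiple} for multiple eigenvalues. Theorem~\ref{thm:diagonal} rests on a cubic identity, lemma~\ref{lem:key}, and on an argument of Derdzi\'nski and Shen \cite{DS83}.

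Two problems are not solved here.
\begin{itemize}
\item\emph{Non-diagonalisable solutions.} In indefinite signature, \eqref{eq:AIC} characterises integrability only among diagonalisable endomorphisms $K$. For instance, any $R$ built from a totally isotropic subspace of $V^*$ solves \eqref{eq:AIC} and gives a nilpotent $K$. We do not classify such solutions. They do not occur on Riemannian manifolds.
\item\emph{The first condition alone.} It does not imply that $R$ is diagonal, see remark~\ref{rem:four}, and we do not determine all of its solutions.
\end{itemize}

Section~\ref{sec:prelim} fixes the terminology and section~\ref{sec:structure} derives the equations that we then solve in section~\ref{sec:solution}. Section~\ref{sec:diagonal}, which can be read independently, proves theorem~\ref{thm:diagonal}. The Main Corollary is deduced in section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

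\subsection{Killing tensors and integrability}

We regard a symmetric tensor $K$ both as an endomorphism field and as a quadratic function on $T^*M$. It is a \emph{Killing tensor} if the Poisson bracket $\{g^{-1},K\}$ vanishes. Killing tensors on a connected open subset of a standard model extend analytically to the model. We therefore argue locally and pass to smaller non-empty open sets without notice.

\begin{definition}
A Killing tensor is \emph{integrable} if on some non-empty open set there are coordinates whose coordinate vector fields are eigenvectors. It \emph{belongs to a Stäckel system} if it commutes, as an endomorphism, with a Killing tensor which on some open set is integrable and has simple eigenvalues.
\end{definition}

In Riemannian signature, integrability on an open set implies the Nijenhuis conditions everywhere by analyticity. So it agrees with the notion in \cite{Sch12} and is equivalent to \eqref{eq:AIC}. For the second notion recall that the Killing tensors commuting with an integrable one with simple eigenvalues form an $n$-dimensional space, its Stäckel system \cite{Eis34,Ben93}.

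\subsection{Linear functions and warped products}\label{sec:warped}

A \emph{linear function} on a manifold of constant curvature $\kappa$ is a solution of $\nabla^2\ell=-\kappa\ell g$. For two linear functions,
\[
\bar g(\ell,\ell')=g(\nabla\ell,\nabla\ell')+\kappa\ell\ell'
\]
is constant. On a standard model these are the restrictions of the elements of $V^*$, and $\bar g$ is the form in \eqref{eq:AIC}. We write $\nu(M)$ for the maximal dimension of a totally $\bar g$-isotropic space of linear functions. If $M$ is flat of signature $(p,q)$, then $\nu=1+\min(p,q)$. If $\kappa\neq0$ and $V$ has signature $(p,q)$, then $\nu=\min(p,q)$. So $\nu\le1$ singles out the four families named in the Main Corollary.

The curvature formulas for warped products \cite[Chapter~7]{ON83} give the following standard fact, in which a curvature condition on a factor of dimension at most one is void.

\begin{lemma}\label{lem:warped}
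A metric $g_B+\sum_s\rho_s^2g_s$, where the $\rho_s$ are functions on $B$, has constant curvature $\kappa$ if and only if $g_B$ has constant curvature $\kappa$, the $\rho_s$ are pairwise $\bar g$-orthogonal linear functions on $B$, and each $g_s$ has constant curvature $\kappa_s=\bar g(\rho_s,\rho_s)$.
\end{lemma}

Since $g^{-1}=g_B^{-1}+\sum_s\rho_s^{-2}g_s^{-1}$, a Killing tensor of a fibre $(F_s,g_s)$ is also a Killing tensor of the warped product.

\section{The structure equations}\label{sec:structure}

Let $K$ be an integrable Killing tensor. We may assume that its distinct eigenvalues $\lambda_i$, $i\in I$, have constant multiplicities $n_i$. Group the coordinates into blocks $x_i$ according to the eigenspaces. These are mutually orthogonal, so
\[
g^{-1}=\sum_{i\in I}H_i,\qquad K=\sum_{i\in I}\lambda_iH_i,
\]
where $H_i$ is a non-degenerate quadratic form in the momenta of the block $x_i$. The symbol $\partial_j$ stands for the derivative with respect to any one coordinate of the block $x_j$, the same one throughout a formula.

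\begin{lemma}
We have $H_i=e^{-2f_i}h_i$, where the coefficients of $h_i$ depend on $x_i$ only. For such a metric and arbitrary functions $\lambda_i$, the tensor $\sum\lambda_iH_i$ is a Killing tensor if and only if
\begin{equation}\label{eq:Killing}
\partial_j\lambda_i=2(\lambda_i-\lambda_j)\,a_{ij}\quad\text{for all }i,j,\qquad\text{where }a_{ij}:=\partial_jf_i .
\end{equation}
\end{lemma}

\begin{proof}
Up to sign, $\{g^{-1},K\}$ equals
\[
\sum_{i,j}\ \sum_{\alpha\text{ in block }j}\frac{\partial H_j}{\partial p_\alpha}\Bigl((\partial_\alpha\lambda_i)H_i+(\lambda_i-\lambda_j)\partial_\alpha H_i\Bigr).
\]
Different pairs $(i,j)$ contribute different multidegrees in the momenta, and the linear forms $\partial H_j/\partial p_\alpha$ are independent. So the bracket vanishes if and only if each large parenthesis does. For distinct eigenvalues this makes $\partial_jH_i$ proportional to $H_i$ for $j\ne i$, which gives the first claim. The parentheses then reduce to \eqref{eq:Killing}.
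\end{proof}

\begin{lemma}\label{lem:structure}
Let $M$ have constant curvature. For $j\ne k$,
\begin{align}
\label{eq:two}\partial_j\partial_kf_j&=-2a_{jk}a_{kj},\\
\label{eq:multiple}a_{jk}a_{kj}&=0\qquad\text{if }n_j\ge2.
\end{align}
For pairwise distinct $i,j,k$,
\begin{align}
\label{eq:three}a_{ij}a_{ik}&=a_{ij}a_{jk}+a_{kj}a_{ik},\\
\label{eq:pair}\partial_ka_{ij}&=0.
\end{align}
\end{lemma}

\begin{proof}
For $j\ne k$ and any $i$ put $Q=a_{ij}a_{ik}-a_{ij}a_{jk}-a_{kj}a_{ik}$. Note that $Q=-a_{jk}a_{kj}$ if $i=j$. By \eqref{eq:Killing},
\[
\partial_k\partial_j\lambda_i=4\bigl((\lambda_i-\lambda_k)a_{ik}-(\lambda_j-\lambda_k)a_{jk}\bigr)a_{ij}+2(\lambda_i-\lambda_j)\partial_j\partial_kf_i .
\]
Antisymmetrising in $j,k$ and dividing by $\lambda_j-\lambda_k$ gives $\partial_j\partial_kf_i=2Q$, and in particular \eqref{eq:two}.

Let $X,Y,Z$ be coordinate fields from the blocks $j,k,i$ respectively, where $k\ne i,j$ and $X\ne Z$. The Koszul formula gives $\nabla_XY=(Yf_j)X+(Xf_k)Y$, and likewise for any two fields from different blocks. Hence
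\begin{multline*}
\nabla_X\nabla_ZY-\nabla_Z\nabla_XY=(XYf_i-Xf_k\,Yf_i)Z\\-(ZYf_j-Zf_k\,Yf_j)X+(Yf_i-Yf_j)\nabla_XZ .
\end{multline*}
The left hand side vanishes, because the curvature is constant and $Y\perp X,Z$. The coefficient of $Z$ on the right is $\partial_j\partial_kf_i+Q=3Q$. This also holds for $i=j$, where the last term drops out. So $Q=0$ and $\partial_j\partial_kf_i=0$, both for $i\ne j$ and for $i=j$ with $n_j\ge2$.
\end{proof}

\section{The solution of the integrability conditions}\label{sec:solution}

We now prove the Main Theorem. A tensor of the form \eqref{eq:main} is integrable: $K_0$ is scalar on each $TF_s$, so we can combine coordinates adapted to the $K_s$ with arbitrary coordinates on $B$ in case (a), or with the $u_j$ in case (b). For the converse we keep the notation of section~\ref{sec:structure}.

\subsection{The splitting}

We may assume that each covector $a_{ij}$ vanishes either identically or nowhere. For $i\ne j$ draw an arrow $j\to i$ if $a_{ij}\ne0$. Let
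\[
I_0=\{j\in I\colon j\to i\text{ for all }i\ne j\},
\]
which may be empty, and let $I_1,\dots,I_r$ be the connected components of the graph induced on $I\setminus I_0$, disregarding orientations.

\begin{lemma}\label{lem:graph}
Let $s\ge1$. Then no arrow leaves $I_s$, and $I_s\ne I$. For $j\in I_0$, the covector $a_{ij}$ is the same for all $i\in I_s$.
\end{lemma}

\begin{proof}
For distinct $i,j,k$, equation \eqref{eq:three} has three consequences.
\begin{enumerate}
\item If $k\to j\to i$, then $k\to i$.
\item If $j\to i$ and $k\to i$, then $j\to k$ or $k\to j$.
\item If $k\to i$ but $k\not\to j$, then $a_{ij}=a_{kj}$.
\end{enumerate}
By (1), $k\to j\in I_0$ implies $k\in I_0$. So no arrow leaves $I_s$. The last claim now follows from (3) and the connectedness of $I_s$.

It remains to show that $I_0\ne\emptyset$ if $I$ is connected. Choose $j$ such that $D_j=\{j\}\cup\{i\colon j\to i\}$ is as large as possible. If $D_j\ne I$, an arrow joins some $i\in D_j$ to some $k\notin D_j$. By (1) it is $k\to i$. Then $k\to j$, trivially if $i=j$ and by (2) otherwise. So $D_k\supsetneq D_j$ by (1), a contradiction. Hence $j\in I_0$.
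\end{proof}

Let $B$ and $F_s$ be the factors whose coordinates are the blocks in $I_0$ and $I_s$.

\begin{lemma}\label{lem:split}
We have $g=g_B+\sum\rho_s^2g_s$ and $K=K_0+\sum K_s$, where $K_s$ is an integrable Killing tensor of $(F_s,g_s)$ and
\begin{equation}\label{eq:K0}
K_0=\sum_{j\in I_0}\lambda_jH_j+\sum_sw_s\,g_s^{-1}.
\end{equation}
Here $\rho_s$, $w_s$ and the $\lambda_j$, $j\in I_0$, are functions on $B$. Any Killing tensor of the form \eqref{eq:K0} with the same $\lambda_j$ can be taken as $K_0$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem:graph} and \eqref{eq:Killing}, the functions $f_i$ and $\lambda_i$ depend only on $B$ if $i\in I_0$, and only on $B\times F_s$ if $i\in I_s$. For $j\in I_0$ and $i,k\in I_s$, equation \eqref{eq:two} gives $\partial_ka_{ij}=\partial_ka_{kj}=-2a_{kj}a_{jk}=0$. So $f_i=\ln\rho_s+\tilde f_i$ for $i\in I_s$, with $\rho_s$ a function on $B$ and $\tilde f_i$ a function on $F_s$. This splits the metric, with $g_s^{-1}=\rho_s^2\sum_{i\in I_s}H_i$.

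For $j\in I_0$ and $i\in I_s$, equation \eqref{eq:Killing} reads
\begin{equation}\label{eq:w}
\partial_j(\lambda_i\rho_s^{-2})=\lambda_j\,\partial_j(\rho_s^{-2}).
\end{equation}
The right hand side is a function on $B$ which does not depend on $i$. Hence $\lambda_i\rho_s^{-2}=w_s+\mu_i$, with $w_s$ a function on $B$ and $\mu_i$ a function on $F_s$. For $i,k\in I_s$, equation \eqref{eq:Killing} becomes $\partial_k\mu_i=2(\mu_i-\mu_k)\partial_k\tilde f_i$. So $K_s=\rho_s^2\sum_{i\in I_s}\mu_iH_i$ is an integrable Killing tensor of $g_s$. Finally, \eqref{eq:w} determines $w_s$ from the $\lambda_j$ up to a constant, which can be moved into $K_s$.
\end{proof}

By lemma~\ref{lem:warped} all factors have constant curvature. If $|I_0|\le1$, then the eigenvalue $\lambda_j$ with $j\in I_0$, if there is one, is a constant $c$ by \eqref{eq:Killing}. We can then take $K_0=cg^{-1}$, and lemma~\ref{lem:warped} shows that we are in case (a).

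\subsection{The base}

Now let $I_0=\{1,\dots,d\}$ with $d\ge2$. By \eqref{eq:multiple}, each of the blocks $x_1,\dots,x_d$ consists of a single coordinate.

\begin{lemma}\label{lem:u}
There are functions $u_i(x_i)$, $i\in I$, which are constant for $i\notin I_0$ and satisfy
\begin{equation}\label{eq:u}
2a_{ik}=\frac{u_k'}{u_k-u_i}\qquad\text{for }k\in I_0,\ i\ne k .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pair}, $a_{ij}$ depends only on $x_i$ and $x_j$ for $i\neq j$. Freeze all variables except $x_1,x_2$ and put $u_1=\lambda_2$, $u_2=\lambda_1$. By \eqref{eq:Killing} these are functions of $x_1$ and of $x_2$ respectively, and \eqref{eq:u} holds for $a_{21}$ and $a_{12}$.

For $i\ne1,2$, equation \eqref{eq:three} says $a_{12}/a_{i2}+a_{21}/a_{i1}=1$, that is
\[
u_1-\frac{u_1'}{2a_{i1}}=u_2-\frac{u_2'}{2a_{i2}}=:u_i .
\]
One side depends only on $(x_1,x_i)$ and the other only on $(x_2,x_i)$. So $u_i$ is a function of $x_i$, and \eqref{eq:u} holds for $k=1$.

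Let $k\ne1$. Inserting the formula for $a_{k1}$ into $\partial_ka_{k1}=-2a_{k1}a_{1k}$ gives $2a_{1k}=\partial_ku_k/(u_k-u_1)$. For $k\notin I_0$ we have $a_{1k}=0$, so $u_k$ is constant. For $k\in I_0$ and $i\ne1,k$, equation \eqref{eq:three} gives $(a_{i1}-a_{k1})a_{ik}=a_{i1}a_{1k}\ne0$. Solving for $a_{ik}$ yields \eqref{eq:u}.
\end{proof}

For $k\in I_0$ we have $u_k'\ne0$, so $u_1,\dots,u_d$ are coordinates on $B$. From now on $\partial_j=\partial/\partial u_j$ for $j\in I_0$. By lemma~\ref{lem:graph}, the constants $u_i$ with $i\in I_s$ have a common value $e_s$. Integrating \eqref{eq:u} and absorbing constants into the $g_s$, we obtain
\[
g=\sum_{j=1}^d\frac{du_j^2}{G_j}+\sum_s\chi(e_s)\,g_s,\qquad G_j=\frac{P_j(u_j)}{\chi'(u_j)},
\]
with functions $P_j$ of one variable.

For fixed $t$, the functions $\chi(t)/(t-u_i)$, $i\in I$, solve \eqref{eq:Killing}. For $j\in I_0$ this follows from \eqref{eq:u}, and for $j\notin I_0$ both sides vanish. So $\chi(t)(t-L)^{-1}$ is a Killing tensor of the form \eqref{eq:K0}. At a given point the $d$ polynomials $\chi(t)/(t-u_j)$, $j\in I_0$, are linearly independent. Some linear combination of these Killing tensors therefore has the eigenvalues $\lambda_1,\dots,\lambda_d$ at that point. It has them everywhere, because \eqref{eq:Killing} prescribes all first derivatives of $\lambda_1,\dots,\lambda_d$ on $B$. By lemma~\ref{lem:split} we may take it as $K_0$. We then merge fibres with equal $e_s$ into their direct product. The next lemma completes the proof of the Main Theorem.

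\begin{lemma}
All $P_j$ equal one polynomial $P(t)=-4\kappa t^{d+1}+(\text{lower terms})$, and $P(e_s)=0$.
\end{lemma}

\begin{proof}
For an orthogonal metric with $G_j=\pm e^{-2f_j}$, the sectional curvature of the plane $\partial_1\wedge\partial_2$ is $-T_{12}-T_{21}-\sum_{l>2}G_l\,\partial_lf_1\,\partial_lf_2$, where
\[
T_{jk}=G_j\bigl(\partial_j^2f_k+(\partial_jf_k)^2-\partial_jf_j\,\partial_jf_k\bigr).
\]
For $g_B$ and $j\neq k$ we have $2\partial_jf_k=1/(u_j-u_k)$ and $\partial_kG_j=G_j/(u_j-u_k)$. So $4T_{jk}=\partial_j\partial_kG_j$, and $4G_l\,\partial_lf_1\,\partial_lf_2=\partial_1\partial_2G_l$ for $l>2$. Hence $\partial_1\partial_2\sum_lG_l=-4\kappa$, and integration in $u_1$ gives
\[
\frac{P_1(u_1)}{(u_1-u_2)\chi'(u_1)}+\sum_{l\ge2}\partial_2G_l=-4\kappa u_1+c(u_2,\dots,u_d).
\]
As a function of $u_1$, the term $\partial_2G_l$ is rational and vanishes at infinity. Its only pole is at $u_l$, double for $l=2$ and simple otherwise. So $P_1$ is a polynomial of the stated form, and comparing the double poles gives $P_1(u_2)=P_2(u_2)$. The same applies to any pair of indices.

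Now let $e=e_s$ and $\rho^2=\pm\chi(e)$. Differentiating the partial fraction expansion $P/\chi=-4\kappa t+c_0+\sum_jG_j/(t-u_j)$ in $t$, we get
\[
\bar g(\rho,\rho)=\frac{\rho^2}4\Bigl(\sum_j\frac{G_j}{(e-u_j)^2}+4\kappa\Bigr)=\mp\frac14\Bigl(P'(e)-P(e)\sum_j\frac1{e-u_j}\Bigr).
\]
By lemma~\ref{lem:warped} this is constant, so $P(e)=0$.
\end{proof}

\begin{remark}
The data in the Main Theorem obey no further constraint. If $g_s$ has curvature $\bar g(\rho_s,\rho_s)$ in case (a) and $-\frac14P'(e_s)$ in case (b), then $g$ has curvature $\kappa$, by lemma~\ref{lem:warped} and \cite[Theorem~1.1]{BKM} respectively. Our proof also applies to holomorphic metrics, and so covers complex eigenvalues if complex coordinates are admitted.
\end{remark}

\section{An algebraic characterisation of diagonal curvature tensors}\label{sec:diagonal}

In this section $V$ is positive definite, with orthonormal basis $e_a$, and $\theta=\sum\theta^ae_a$. We insert vector valued forms into tensors, multiplying the forms in the order in which they are written, and omit the sign $\wedge$. Let $\iota_x$ be the interior product and $\iota_a=\iota_{e_a}$. Put
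\begin{gather*}
S(p,q,r,s)=\tfrac12\sum_{a,b}R(p,q,e_a,e_b)R(r,s,e_a,e_b),\\
\Omega(p,q)=\tfrac12R(p,q,\theta,\theta),\qquad\Sigma(p,q)=\tfrac12S(p,q,\theta,\theta),
\end{gather*}
so that $\omega^x=\sum_j\Omega(x,e_j)e_j$. We identify bilinear forms with matrices and define
\[
J(p,q)_{ab}=R(p,e_a,q,e_b),\qquad\hat A=A-A^T,\qquad[A]=\tr(\Omega A).
\]
The Bianchi identity gives $\hat J(p,q)_{ab}=R(p,q,e_a,e_b)$. Hence
\begin{equation}\label{eq:bracket}
[A^T]=-[A],\qquad[J(p,q)]=-\Sigma(p,q).
\end{equation}
For fixed $x,y\in V$ we abbreviate
\[
X=J(x,\theta),\qquad Y=J(y,\theta),\qquad Z=J(x,y),\qquad J_x=J(x,x).
\]
Then $\iota_x\Omega=\hat X$ and $\iota_b\omega^x_a=-X_{ab}$. As in \cite{MM12}, a symmetric matrix $A$ is called \emph{compatible} with $R$ if $\Omega A\theta=0$, that is, if $A(\omega^y,\theta)=0$ for all $y$.

\subsection{Consequences of the first condition}

Condition \eqref{eq:AIC1} says that $\langle\omega^x,\omega^y\rangle=0$ for all $x,y$, or $\Omega^2=0$. We assume it in this subsection and the next. The trace of $\Omega^2=0$ is the Bianchi identity for $S$, so $\Sigma(p,\theta)=0$. Expanding $\iota_b\langle\omega^y,\omega^{e_a}\rangle$, $\iota_y(\Omega^2)$ and $\iota_b\iota_a\langle\omega^x,\omega^y\rangle$ gives
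\begin{subequations}
\begin{align}
\label{eq:A}\Omega Y&=J(\omega^y,\theta),\\
\label{eq:B}\Omega\hat Y+\hat Y\Omega&=0,\\
\label{eq:C}X^TY+Y^TX&=\hat J(x,\omega^y)+\hat J(y,\omega^x).
\end{align}
\end{subequations}
By \eqref{eq:B}, the matrices $\Omega\hat Y$ and $\Omega Y+Y\Omega$ are antisymmetric. Applying $\iota_x$ to \eqref{eq:A} we get
\begin{equation}\label{eq:iA}
\hat XY+\Omega Z^T=J(\iota_x\omega^y,\theta)+J(\omega^y,x).
\end{equation}

\begin{lemma}\label{lem:trace}
The left hand side of \eqref{eq:AIC2} is harmonic in $x$ if and only if $\Omega\Sigma=0$.
\end{lemma}

\begin{proof}
The equation $\Omega\Sigma=0$ says that $\Sigma(x,\omega^y)=0$ for all $x,y$. Applying $[\,\cdot\,]$ to \eqref{eq:iA} gives $\Sigma(x,\omega^y)=[\hat XY]=\frac12[\hat X\hat Y]$. By \eqref{eq:B} this is symmetric in $x$ and $y$.

The trace of \eqref{eq:A} shows that the Ricci tensor $A=\Ric$ is compatible. Applying $\iota_b$ to $\Omega A\theta=0$ gives $\Omega A=J(A\theta,\theta)$. Substituting $y=A\theta$ in $\Omega Y+Y\Omega$, we see that $\Omega A\Omega$ is antisymmetric. It is also symmetric, so $\Ric(\omega^x,\omega^x)=0$.

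The left hand side of \eqref{eq:AIC2} is $R(x,\omega^x,x,\omega^x)$. Half its Laplacian is the sum of the six contractions of two of the four arguments $x$. The pair $(1,3)$ gives $\Ric(\omega^x,\omega^x)=0$ and the pair $(2,4)$ gives $-\tr(\Omega J_x\Omega)=0$. The pairs $(1,2)$ and $(3,4)$ give $2\Sigma(x,\omega^x)$ each, and $(1,4)$ and $(2,3)$ give $\Sigma(x,\omega^x)$ each. The total is $6\Sigma(x,\omega^x)$, and the lemma follows by polarisation.
\end{proof}

\subsection{A family of compatible tensors}

\begin{lemma}\label{lem:key}
If $\Omega^2=0$ and $\Omega\Sigma=0$, then for every $x\in V$ the symmetric tensor
\[
A_x(u,v)=\tr\bigl(J_xJ(u,v)\bigr)+S(x,u,x,v)
\]
is compatible with $R$.
\end{lemma}

\begin{proof}
Applying $\iota_r$ to $\Sigma(p,\omega^q)=0$ and using \eqref{eq:bracket} gives
\begin{equation}\label{eq:D}
[J(p,\iota_r\omega^q)]=S(r,\theta,p,\omega^q).
\end{equation}
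Put $\sigma_1=S(x,\theta,x,\omega^y)$, $\sigma_2=S(x,\theta,y,\omega^x)$ and $\sigma_3=S(y,\theta,x,\omega^x)$. Apply $\iota_x$ to \eqref{eq:C}. Also set $y=x$ in \eqref{eq:C} and \eqref{eq:iA} and then apply $\iota_y$. The results are
\begin{align*}
J_xY-X^TZ^T+ZX-Y^TJ_x&=\hat J(x,\iota_x\omega^y)+\hat J(y,\iota_x\omega^x),\\
Z^TX-X^TZ&=\hat J(x,\iota_y\omega^x),\\
\hat ZX-\hat XZ+\hat YJ_x&=J(\iota_y\iota_x\omega^x,\theta)-J(\iota_x\omega^x,y)+J(\iota_y\omega^x,x).
\end{align*}
We apply $[\,\cdot\,]$ to these, using \eqref{eq:bracket} and \eqref{eq:D}. As $\Omega\hat Y$ is antisymmetric, $[\hat YJ_x]=0$, and we obtain
\begin{subequations}\label{eq:system}
\begin{align}
\label{eq:s1}[J_xY]+[ZX]&=\sigma_1+\sigma_2,\\
\label{eq:s2}[Z^TX]&=\sigma_3,\\
\label{eq:s3}[ZX]-2[Z^TX]-[XZ]&=\sigma_2-\sigma_3 .
\end{align}
Since $\Omega X+X\Omega$ is antisymmetric, its product with $Z+Z^T$ is trace free:
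\begin{equation}\label{eq:s4}
[XZ]+[XZ^T]+[ZX]+[Z^TX]=0 .
\end{equation}
Finally, \eqref{eq:A} and the Bianchi identity for $S$ give
\begin{equation}\label{eq:s5}
[XZ]-[XZ^T]=\tr\bigl(J(\omega^x,\theta)\hat Z\bigr)=S(x,y,\theta,\omega^x)=\sigma_2-\sigma_3 .
\end{equation}
\end{subequations}
The combination $3\eqref{eq:s2}+2\eqref{eq:s3}+\eqref{eq:s4}+\eqref{eq:s5}$ reads $3[ZX]=3\sigma_2$. So \eqref{eq:s1} becomes
\[
\sigma_1=\tr(J_xY\Omega)=-\tr(J_x\Omega Y)=-\tr\bigl(J_xJ(\omega^y,\theta)\bigr),
\]
which is $A_x(\omega^y,\theta)=0$.
\end{proof}

The next lemma is the algebraic core of the theorem of Derdzi\'nski and Shen \cite{DS83,MM12}.

\begin{lemma}\label{lem:DS}
Let $y,w,u,v$ be eigenvectors of a compatible tensor, with eigenvalues $\lambda_y,\lambda_w,\lambda_u,\lambda_v$. Then $R(y,w,u,v)=0$ unless $\{\lambda_y,\lambda_w\}=\{\lambda_u,\lambda_v\}$.
\end{lemma}

\begin{proof}
The identity matrix is compatible, so we may assume $\lambda_w=0$. Put $a=R(y,w,u,v)$, $b=R(y,u,v,w)$ and $c=R(y,v,w,u)$. Compatibility of $A$ means that the cyclic sum of $R(y,Aw,u,v)$ over the last three vectors vanishes. With $y$, $u$ and $v$ in turn as the first vector, we get
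\[
\lambda_ub+\lambda_vc=0,\qquad\lambda_va+\lambda_yb=0,\qquad\lambda_ua+\lambda_yc=0 .
\]
Hence $\lambda_u\lambda_va=0$. So $a\ne0$ implies $\lambda_w\in\{\lambda_u,\lambda_v\}$, and the symmetries of $R$ give the rest.
\end{proof}

\subsection{Proof of theorem~\ref{thm:diagonal}}

Lemma~\ref{lem:trace} shows that (ii) and (iii) are equivalent. For diagonal $R$, both $\Omega_{ab}$ and $\Sigma_{ab}$ are multiples of $\theta^a\theta^b$, so (i) implies (iii).

Assume (iii), and choose a compatible $A$ with the largest possible number of distinct eigenvalues. A compatible $A'$ which preserves the eigenspaces of $A$ is scalar on each of them, since otherwise $A+\varepsilon A'$ would have more eigenvalues. By lemma~\ref{lem:DS}, $R$ is invariant under the reflection in each eigenspace. Fix an eigenspace $W$, of dimension $m$. For $x\in W$ the tensor $A_x$ is invariant under all these reflections, so by lemma~\ref{lem:key} it is scalar on $W$. As $A_x(u,u)$ is symmetric in $x$ and $u$,
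\[
A_x(u,u)=c\,|x|^2|u|^2\qquad\text{for }x,u\in W .
\]
Write the left hand side as $\Phi_{abcd}x^ax^bu^cu^d$ in an orthonormal basis of $W$, with $\Phi$ symmetric in each pair. Then $m\sum\Phi_{abab}-\sum\Phi_{aabb}=0$.

Let $R_W$ be the restriction of $R$ to $W$. For $y,z$ in an orthonormal basis of $W^\perp$, let $C_{yz}(u,v)=R(u,y,v,z)$, which is a symmetric form on $W$ by lemma~\ref{lem:DS}. By the same lemma, $A_x(u,u)$ is the corresponding expression for $R_W$ plus $\sum_{y,z}C_{yz}(x,x)C_{yz}(u,u)$. With $|\cdot|^2$ the sum of the squares of all components, $R_W$ contributes
\[
\tfrac34|R_W|^2-\tfrac14|R_W|^2\ \text{ to }\sum\Phi_{abab},\qquad|\Ric_W|^2+\tfrac12|R_W|^2\ \text{ to }\sum\Phi_{aabb}.
\]
Therefore
\[
\Bigl(\tfrac{m-1}2|R_W|^2-|\Ric_W|^2\Bigr)+\sum_{y,z}\Bigl(m|C_{yz}|^2-(\tr C_{yz})^2\Bigr)=0 .
\]
All these parentheses are non-negative. For the first one, take an eigenbasis of $\Ric_W$, in which
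\[
|\Ric_W|^2=\sum_a\Bigl(\sum_{b\ne a}R_{abab}\Bigr)^2\le(m-1)\sum_{a\ne b}R_{abab}^2\le\tfrac{m-1}2|R_W|^2 .
\]
So equality holds throughout: $R_W$ is diagonal in this basis, and every $C_{yz}$ is scalar. This is true for every eigenspace $W$. Together with lemma~\ref{lem:DS} it shows that $R$ is diagonal in the union of these bases.\qed

\begin{remark}\label{rem:four}
The cubic condition cannot be omitted, compare \cite{Sch14}. For a Weyl tensor $W_++W_-$ on $\R^4$, the equation $\Omega^2=0$ only says $|W_+|=|W_-|$. A diagonal one is invariant under a reflection in a hyperplane, so its two halves have the same spectrum.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Stäckel systems}

Call $M$ \emph{tame} if $\nu(M)\le1$, or $n\le3$, or $n=4$ and $\kappa\ne0$. The following two propositions prove part (i) of the Main Corollary.

\begin{proposition}\label{prop:tame}
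On a tame manifold every integrable Killing tensor belongs to a Stäckel system.
\end{proposition}

\begin{proof}
We use induction on $n$, for open subsets of tame models. The case $n=1$ is trivial.

First, the fibres of a warped product decomposition of a tame $M$ are tame. If $n\le4$ they have dimension at most three. In general, let $\ell$ be a linear function on $F_s$. The Hessian of $\rho_s\ell$ has no mixed components, and on $TB$, $TF_s$ and $TF_t$, $t\neq s$, it equals $\ell g$ times
\[
-\kappa\rho_s,\qquad\bigl(g(\nabla\rho_s,\nabla\rho_s)-\kappa_s\bigr)/\rho_s,\qquad g(\nabla\rho_s,\nabla\rho_t)/\rho_t
\]
respectively. By lemma~\ref{lem:warped} all three equal $-\kappa\rho_s$, so $\rho_s\ell$ is a linear function on $M$. Moreover $\bar g(\rho_s\ell,\rho_s\ell)=g_s^{-1}(d\ell,d\ell)+\kappa_s\ell^2$. Hence $\nu(F_s)\le\nu(M)$.

Second, in case (a) we can arrange $\dim B\le1$. Suppose $\dim B\ge2$. It suffices to write $g_B=g_{B'}+\sum_t\sigma_t^2g_{N_t}$ as a warped product with $\dim B'\le1$ and $\dim N_t<\dim B$, in such a way that each $\rho_s$ is some $\sigma_t$ times a function on $N_t$. We allow $N_t$ to be a point. Indeed, $N_t$ and the corresponding $F_s$ then combine into a single fibre over $B'$, on which the sum of their $K_s$ is an integrable Killing tensor.

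For $\kappa\ne0$ write $\rho_s=\langle a_s,\cdot\,\rangle$ with pairwise orthogonal vectors $a_s$ in the ambient space of $B$.
\begin{itemize}
\item If one of them, say $a_1$, is not null, use polar coordinates in $a_1^\perp$, with radius $\sigma_2$. Let $\sigma_1=\rho_1$ and let $N_1$ be a point. For $r=0$ do the same with any non-null vector.
\item If all $a_s$ are null, they are proportional, since otherwise $\nu(M)\ge2$, $\dim B\ge3$ and $n\ge5$. Use horospherical coordinates, in which $g_B=-d\rho_1^2/(\kappa\rho_1^2)+\rho_1^2g_{N_1}$.
\end{itemize}
For $\kappa=0$ the $\rho_s$ are affine functions with pairwise orthogonal gradients.
\begin{itemize}
\item If some gradient is not null, split $B$ into the line it spans and the orthogonal hyperplane, with $B'$ a point. If all gradients vanish, do the same with any non-null line.
\item Otherwise some gradient is null and non-zero. Then $M$ is indefinite, so $n=3$, $\dim B=2$ and $r=1$. Use polar coordinates centred at a zero of $\rho_1$.
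\end{itemize}

Finally, by induction each $K_s$ commutes with an integrable Killing tensor $K_s'$ on $F_s$ with simple eigenvalues. Put $K_0'=0$ in case (a) and $K_0'=\chi(t)(t-L)^{-1}$ in case (b). Then $K_0'+\sum_s(K_s'+c_sg_s^{-1})$ is an integrable Killing tensor commuting with $K$. For generic constants $t$ and $c_s$, its eigenvalues near a given point are simple.
\end{proof}

\begin{proposition}
If $M$ is not tame, it carries an integrable Killing tensor $K$ such that every Killing tensor commuting with $K$ has a multiple eigenvalue at every point.
\end{proposition}

\begin{proof}
As $M$ is connected, it suffices by analyticity to work on one open set. Let first $M$ be flat, so that it is indefinite and $n\ge4$. For $u>0$ and signs $\varepsilon_s$ consider
\[
g=2\,du\,dv+\sum_{s=1}^{n-2}\varepsilon_s(u+s)^2dy_s^2,\qquad K=\sum_s\varepsilon_sp_s^2 ,
\]
where $p_s$ is the momentum of $y_s$. The metric is flat by lemma~\ref{lem:warped} and realises every indefinite signature. The tensor $K$ is of type (a), with eigenvalue $0$ on the $(u,v)$-plane and simple eigenvalues $(u+s)^2$. A tensor commuting with $K$ has the form
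\[
K'=\alpha p_u^2+2\beta p_up_v+\gamma p_v^2+\sum_sw_sp_s^2 .
\]
Put $U_s=\varepsilon_s(u+s)^{-2}$. The coefficients of $p_u^2p_v$, $p_up_s^2$ and $p_vp_s^2$ in $\{g^{-1},K'\}=0$ give
\[
\partial_u\alpha+2\partial_v\beta=0,\qquad\partial_vw_s=\alpha U_s',\qquad\partial_uw_s=\beta U_s' .
\]
Eliminating $w_s$ and $\beta$ yields $3U_s'\partial_u\alpha+2U_s''\alpha=0$, that is $(u+s)\partial_u\alpha=2\alpha$. Taking $s=1,2$ we find $\alpha=0$. So $\beta$ is a double eigenvalue of $K'$.

Now let $\kappa\ne0$, so that $\nu(M)\ge2$ and $n\ge5$. Every such $M$ has locally the metric $-\kappa^{-1}dt^2+e^{2t}g$, with $g$ as above in dimension $n-1$. The tensor $K+g^{-1}$ of the fibre is an integrable Killing tensor on $M$, and $\partial_t$ spans its kernel. A Killing tensor commuting with it has the form $\mu p_t^2+K_t'$, where $K_t'$ commutes with $K$. The terms without $p_t$ in its Killing equation say that each $K_t'$ is a Killing tensor of $g$. So it has a double eigenvalue.
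\end{proof}

\subsection{The variety of solutions}

We use the following description of Stäckel systems on $S^n$, due to Schöbel and Veselov \cite{SV15} and based on \cite{BKW85,AFV11}. Up to an isometry, each of them lies in the span of the tensors $K_{ij}=(x_ip_j-x_jp_i)^2$. Those in this span form a subvariety of the Grassmannian, isomorphic to the moduli space $\bar M_{0,n+2}(\R)$. Its dense open part $M_{0,n+2}(\R)$ consists of the spaces
\[
\Bigl\{\sum_{i<j}\frac{b_i-b_j}{a_i-a_j}K_{ij}\colon b\in\R^{n+1}\Bigr\},\qquad a_i\text{ pairwise distinct}.
\]

\begin{proof}[Proof of part (ii) of the Main Corollary]
By proposition~\ref{prop:tame} and the result just quoted, every integrable Killing tensor on $S^n$ has the stated form. Conversely, the tensors with coefficients \eqref{eq:slopes} are integrable, and so are their limits because \eqref{eq:AIC} defines a closed set. Sign changes of the basis fix the $K_{ij}$. So the solution set is the closure of the image of $\mathrm{SO}(n+1)\times\R^{2n+2}$ under a rational map, and hence irreducible.

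The slopes determine a generic configuration $(a_i,b_i)$ up to translations and dilations, so they depend on $2n-1$ parameters. Generically they are pairwise distinct. Then $R$ determines the lines spanned by the $e_i\wedge e_j$, and for $n\ge2$ this leaves finitely many choices for the basis. The dimension formula follows.
\end{proof}

\begin{example}\label{ex:large}
In high signature, not every integrable Killing tensor is a limit of tensors with coefficients \eqref{eq:slopes}, even if complex bases and parameters are allowed. Let $\kappa=1$ and let $V$ have signature $(m+k,m)$. Choose a totally isotropic subspace $T$ of dimension $m$, pairwise non-proportional vectors $a_1,\dots,a_k$ spanning $T$, and orthonormal vectors $e_1,\dots,e_k\in T^\perp$. The Killing vectors $a_s\wedge e_s$ commute. Flowing out from $B=M\cap\{e_1,\dots,e_k\}^\perp$ along them gives coordinates with $g=g_B+\sum\langle a_s,\cdot\,\rangle^2dy_s^2$. Hence
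\[
R=\sum_s(a_s\wedge e_s)\otimes(a_s\wedge e_s)
\]
is integrable of type (a).

The only decomposable bivectors in the image of $R$ are the multiples of the $a_s\wedge e_s$, so $R$ determines these up to order and sign. Counting in turn the choices of $T$, of an orthonormal basis of $T^\perp/T$, of the $a_s$, and of the lifts $e_s$ modulo $a_s$, we find a family of dimension
\[
\Bigl(mk+\tbinom m2\Bigr)+\tbinom k2+km+k(m-1).
\]
For $m=6$ and $k=25$ we have $n=36$ and this equals $740$. The limits in question form a variety of dimension at most $\frac12n(n+1)+2n-1=737$.
\end{example}

\begin{thebibliography}{BKW85}

\bibitem[AFV11]{AFV11}
L.~Aguirre, G.~Felder, and A.~P. Veselov, \emph{Gaudin subalgebras and stable rational curves}, Compos. Math. \textbf{147} (2011), 1463--1478.

\bibitem[Ben92]{Ben92}
S.~Benenti, \emph{Inertia tensors and Stäckel systems in the Euclidean spaces}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{50} (1992), 315--341.

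\bibitem[Ben93]{Ben93}
S.~Benenti, \emph{Orthogonal separable dynamical systems}, Differential geometry and its applications (Opava, 1992), Silesian University, Opava, 1993, pp.~163--184.

\bibitem[BKM]{BKM}
A.~V. Bolsinov, A.~Yu. Konyaev, and V.~S. Matveev, \emph{Orthogonal separation of variables for spaces of constant curvature}, arXiv:2212.01605.

\bibitem[BKW85]{BKW85}
C.~P. Boyer, E.~G. Kalnins, and P.~Winternitz, \emph{Separation of variables for the Hamilton-Jacobi equation on complex projective spaces}, SIAM J. Math. Anal. \textbf{16} (1985), 93--109.

\bibitem[CR19]{CR19}
C.~M. Chanu and G.~Rastelli, \emph{Block-separation of variables: a form of partial separation for natural Hamiltonians}, SIGMA \textbf{15} (2019), 013, arXiv:1808.01889.

\bibitem[DS83]{DS83}
A.~Derdzi\'nski and C.-L. Shen, \emph{Codazzi tensor fields, curvature and Pontryagin forms}, Proc. London Math. Soc. (3) \textbf{47} (1983), 15--26.

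\bibitem[Eis34]{Eis34}
L.~P. Eisenhart, \emph{Separable systems of Stäckel}, Ann. of Math. (2) \textbf{35} (1934), 284--305.

\bibitem[Kal86]{Kal86}
E.~G. Kalnins, \emph{Separation of variables for Riemannian spaces of constant curvature}, Longman, Harlow, 1986.

\bibitem[Mar06]{Mar06}
J.~L. Martin, \emph{The slopes determined by $n$ points in the plane}, Duke Math. J. \textbf{131} (2006), 119--165.

\bibitem[MM12]{MM12}
C.~A. Mantica and L.~G. Molinari, \emph{Riemann compatible tensors}, Colloq. Math. \textbf{128} (2012), 197--210.

\bibitem[MMS04]{MMS04}
R.~G. McLenaghan, R.~Milson, and R.~G. Smirnov, \emph{Killing tensors as irreducible representations of the general linear group}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 621--624.

\bibitem[O'N83]{ON83}
B.~O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, New York, 1983.

\bibitem[RM14a]{RM14a}
K.~Rajaratnam and R.~G. McLenaghan, \emph{Classification of Hamilton-Jacobi separation in orthogonal coordinates with diagonal curvature}, J. Math. Phys. \textbf{55} (2014), arXiv:1404.2565.

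\bibitem[RM14b]{RM14b}
K.~Rajaratnam and R.~G. McLenaghan, \emph{Killing tensors, warped products and the orthogonal separation of the Hamilton-Jacobi equation}, J. Math. Phys. \textbf{55} (2014), arXiv:1404.3161.

\bibitem[Sch12]{Sch12}
K.~Schöbel, \emph{Algebraic integrability conditions for Killing tensors on constant sectional curvature manifolds}, J. Geom. Phys. \textbf{62} (2012), 1013--1037, arXiv:1004.2872.

\bibitem[Sch14]{Sch14}
K.~Schöbel, \emph{The variety of integrable Killing tensors on the 3-sphere}, SIGMA \textbf{10} (2014), 080, arXiv:1205.6227.

\bibitem[SV15]{SV15}
K.~Schöbel and A.~P. Veselov, \emph{Separation coordinates, moduli spaces and Stasheff polytopes}, Comm. Math. Phys. \textbf{337} (2015), 1255--1274, arXiv:1307.6132.

\end{thebibliography}

\end{document}
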